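# The 4/3 Threshold in Team Contracts

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal hires a team whose efforts she cannot observe, and she may know more than the team about the project. We determine how well she can do in polynomial time when rewards are gross substitutes: the best approximation factor is exactly $4/3$.

We give an algorithm that reveals the state, never consults the prior, and is a $(4/3+\varepsilon)$-approximation to the optimal combination of information disclosure and contracts. The previous bounds were $2.311$ for a known state and $3.081$ for the joint problem. We then prove that improving on $4/3$ is NP-hard in two special cases: a known state with matching (OXS) rewards, and an uncertain state with additive rewards. Thus, unless P = NP, no efficiently computable disclosure policy has a better worst-case guarantee than full transparency.

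For complementary agents, it is NP-hard to find a signaling scheme with any finite guarantee. For general submodular rewards, we improve the joint approximation factor to $8/5+\varepsilon$ with demand queries and to $2.311$ with value queries.

## 1 Introduction

In the multi-agent contract problem of Dütting, Ezra, Feldman and Kesselheim (2023), a principal promises shares of a project's reward to agents whose efforts are hidden. The problem has an FPTAS for additive rewards and a constant-factor approximation for submodular rewards. Between these classes lie the *gross substitutes* (GS), whose approximability was highlighted as an open problem by Dütting, Feldman and Talgam-Cohen (2024). Feldman, Schlesinger and Shani (2026) ruled out a PTAS, leaving the right constant undetermined.

Dütting, Li, Talgam-Cohen and Wu (2026), henceforth DLTW, added a state of the world that only the principal observes. She now chooses what to disclose as well as what to pay. For submodular rewards, DLTW proved that disclosing everything loses a factor of at most $4/3$, provided that an optimal contract is used in every state. In polynomial time this loss is multiplied by the loss of their contract algorithm, which gives a factor of $3.081$.

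Two questions remain. Must the informational loss and the computational loss compound? And could an efficient algorithm recover the informational loss by withholding information? For gross substitutes we answer both in the negative. A single factor of $4/3$ pays for both losses, and either source of difficulty alone forces that factor.

### 1.1 Our Results

**The Substitutes Case.** Our first result is an algorithm.

**Main Theorem 1** (Theorem 4.1). *For GS rewards and every fixed $\varepsilon>0$, full transparency with contracts computed in deterministic polynomial time is a $(\frac43+\varepsilon)$-approximation to the optimal joint scheme. In particular, the known-state problem has a $(\frac43+\varepsilon)$-approximation.*

Our second result shows that this is optimal.

**Main Theorem 2** (Theorems 5.1 and 5.2). *For every $\varepsilon>0$, a $(\frac43-\varepsilon)$-approximation is NP-hard (i) for a known state and explicitly given OXS rewards, and (ii) for an uncertain state and explicitly given additive rewards.*

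Part (i), with Main Theorem 1, settles the approximability of GS contracts. In part (ii), the contract problem has an FPTAS at every posterior, so the hardness comes entirely from the choice of information.

Appendix A gives algorithms for all submodular rewards. The table summarizes the ratios up to $\varepsilon$, with new bounds in bold. We do not claim that the last two rows are tight.

| Rewards | Known state | Joint design | NP-hard below |
|---|---|---|---|
| Additive | FPTAS | 4/3 | **4/3** (joint) |
| OXS and GS | 2.311 → **4/3** | 3.081 → **4/3** | **4/3** (both) |
| Submodular, demand queries | 2.311 → **8/5** | 3.081 → **8/5** | **4/3** (both) |
| Submodular, value queries | 2.311 | 3.081 → **2.311** | **4/3** (both) |

**The Complements Case.** Full transparency can lose everything under supermodular rewards, and DLTW asked whether another simple information structure achieves a constant factor. We rule this out under three readings of "simple".

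**Main Theorem 3** (Theorem 6.1). *For supermodular rewards, no polynomial-time computable signaling scheme has a finite approximation factor unless P = NP, even if optimal contracts are supplied for free. Unconditionally, no constant factor is possible with boundedly many signals, or with signals that each pool boundedly many states.*

### 1.2 Intuition for the Threshold

Consider many agents, each of size $1/k$ and cost $1/(2k^2)$, and compare two technologies. In the first, a team of total size $s\le1$ produces $2s$ and requires a total share of $s/4$. The full team earns the principal $3/2$. In the second, the team produces $1+s$ and requires a share of $s/2$. The principal earns at most $\max_s(1+s)(1-s/2)=9/8$.

The full team has the same output and cost in both technologies. The difference is that in the second, half of the output does not depend on any individual's effort. The ratio between the two utilities is $4/3$.

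Under gross substitutes, one can efficiently optimize the trade-off between a team's output and its cost. Our reductions show that one cannot efficiently determine how much of that output can be made to depend on individual effort.

### 1.3 Our Techniques

The Potential Lemma of DLTW bounds the optimal utility from below by a function of a benchmark team. They apply it to a team that an algorithm cannot find. We show that for GS rewards this potential can be *maximized* to arbitrary accuracy, although the utility itself cannot. The obstacle is that the potential involves the marginal contributions of highly paid agents, which depend on the rest of the team. A *Shielding Lemma* shows that guessing a constant number of agents is enough to protect these marginals.

Both reductions stack many copies of a two-prover game at widely separated scales. For a known state, agents at a fine scale can stand in for agents at coarser scales, which halves the latter's marginals. On a no-instance, hiring a noticeable fraction of one scale does this to almost all coarser agents. For an uncertain state, the principal gains only from posteriors that spread a bonus evenly over a team. On a no-instance, spreading it evenly at one scale spreads it too thinly at all coarser scales. In both constructions, essentially one scale is useful on a no-instance, while all scales are useful on a yes-instance.

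### 1.4 Related Work

The combinatorial study of team contracts goes back to Babaioff, Feldman, Nisan and Winter (2012). Dütting et al. (2023) introduced the square-root weights that we use. For submodular rewards, Feldman et al. (2026) obtained ratios of $3.287$ with demand queries and $6.128$ with value queries, and DLTW improved both to $2.311$. The APX-hardness proof of Feldman et al. lowers one agent's marginal by letting another take over his slot, and our known-state reduction amplifies this effect. The numbers in Section 1.2 are a limiting form of the tight example of DLTW.

Our Sweep Lemma is a simple relative of the PTAS of Shioura (2015) for budgeted GS maximization. Its step count follows the bound on critical values of Dütting, Ezra, Feldman and Kesselheim (2021).

Castiglioni and Chen (2025) proved APX-hardness of joint design for one agent with many actions. The closest analogue of Theorem 5.2 is due to Bhaskar, Cheng, Ko and Swamy (2016), who showed that the guarantee of full revelation is NP-hard to beat in routing games with linear latencies. Dughmi and Xu (2017) derived hardness of public persuasion from graph coloring. Supermodular contracts are already inapproximable for a known state (Deo-Campo Vuong, Dughmi, Patel and Prasad, 2024), but this does not preclude a good signaling scheme that is easy to find.

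We borrow the use of color permutations from Feige, Halldórsson, Kortsarz and Srinivasan (2002), and a covering gadget from Feige (1998). Our layering is in the spirit of Dinur, Guruswami, Khot and Regev (2005).

## 2 Model

**Contracts.** There are $n$ agents with effort costs $c_i\ge0$. If the team $S$ exerts effort, the project succeeds with probability $f(S)$, where $f$ is monotone and nonnegative. We write $S+i$ and $S-i$ for adding and removing an agent, $f(i\mid S)=f(S+i)-f(S)$, and $x(S)=\sum_{i\in S}x_i$ for a vector $x$.

A contract pays each agent a share of the unit reward upon success. The cheapest contract under which $S$ is a pure Nash equilibrium has total share and principal's utility
$$\kappa_f(S)=\sum_{i\in S}\frac{c_i}{f(i\mid S-i)},\qquad g_f(S)=(1-\kappa_f(S))\,f(S).$$
Zero-cost agents receive share zero. If a positive-cost agent in $S$ has marginal zero, then $g_f(S)=-\infty$. Let $\mathrm{OPT}(f)=\max_Sg_f(S)\ge0$. Scaling all rewards and costs by a common factor preserves shares and ratios, so our constructions may use rewards above one.

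**Information Design.** A state $\omega$ is drawn from a prior $\mathcal D$ on a finite set $\Omega$ and determines the reward function $f_\omega$. The principal commits to a public signaling scheme and to a contract for each signal. A signal with posterior $\mu$ induces the contract problem for $f_\mu=\mathbb E_{\omega\sim\mu}[f_\omega]$.

The optimal joint utility $\mathrm{OPT}(\mathcal D)$ is the maximum of $\mathbb E[\mathrm{OPT}(f_\mu)]$ over distributions of posteriors with mean $\mathcal D$ (Kamenica and Gentzkow, 2011). Full transparency with optimal contracts earns $U^F(\mathcal D)=\mathbb E_{\omega\sim\mathcal D}[\mathrm{OPT}(f_\omega)]$. The known-state problem is the case $|\Omega|=1$.

**Reward Classes.** A function is *submodular* if marginals weakly decrease as the team grows, and *supermodular* if they weakly increase. For submodular $f$ and $A\subseteq S$, telescoping gives
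$$\sum_{i\in A}f(i\mid S-i)\le f(A),\qquad \sum_{i\in S\setminus A}f(i\mid S-i)\le f(S)-f(A).\tag{1}$$
A function is *GS* if for all sets $X,Y$ and all $i\in X\setminus Y$,
$$f(X)+f(Y)\le\max\Big\{f(X-i)+f(Y+i),\ \max_{j\in Y\setminus X}\big[f(X-i+j)+f(Y+i-j)\big]\Big\}.\tag{2}$$
It is *OXS* if $f(S)$ is the maximum weight of a matching of $S$ to a set of slots in a weighted bipartite graph. Additive functions are OXS, OXS functions are GS, and GS functions are submodular (Lehmann, Lehmann and Nisan, 2006).

GS functions have the *single-improvement property*: for prices $p\ge0$, a set maximizes $f(X)-p(X)$ whenever no single addition, deletion or swap improves it (Gul and Stacchetti, 1999; Fujishige and Yang, 2003).

**Computation.** A value query returns $f(S)$, and a demand query returns a maximizer of $f(S)-p(S)$. Our algorithms use value queries unless stated otherwise. In the hardness results, instances and schemes are written out explicitly.

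## 3 Structural Insights

**Benchmarks and Their Potential.** A *benchmark* $(S,a,B)$ consists of a team $S$, shares $a_i\ge0$ for $i\in S$, and a residual share $B\ge0$. We require that $B+a(S)\le1$, and that $a_i>0$ exactly when $c_i>0$. With $0/0=0$, define
$$D=\sum_{i\in S}\frac{c_i}{a_i},\qquad \Phi_f(S,a,B)=B\Big(f(S)-\frac D4\Big)+\sum_{i\in S}a_i\,f(i\mid S-i)-c(S).$$

**Lemma 3.1** (Potential Lemma; DLTW, Lemma 4.2 and Algorithm 1). *Given a monotone submodular $f$ and a benchmark $(S,a,B)$, one can compute in polynomial time a team $T\subseteq S$ with $g_f(T)\ge\Phi_f(S,a,B)$.*

DLTW state this for positive costs and $B=1-a(S)$. Zero-cost agents are handled by keeping them in the team throughout. For general $B$, let $\theta=B+a(S)$ and apply their lemma to the reward $\theta f$ and the shares $a/\theta$. The resulting bound equals $\Phi_f(S,a,B)$, and $g_{\theta f}\le g_f$. If $\theta=0$, the potential is zero and $T=\emptyset$ suffices.

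For the next two lemmas, every $f_\omega$ is submodular. The first is the averaging step of DLTW.

**Lemma 3.2.** *Let $\mu$ be a posterior and $S$ a team with $\kappa_{f_\mu}(S)\le1$. Let $a$ be its cheapest shares under $f_\mu$, and let $B=1-a(S)$. Then $D\le f_\mu(S)$ and $\mathbb E_{\omega\sim\mu}[\Phi_{f_\omega}(S,a,B)]\ge\frac34g_{f_\mu}(S)$.*

*Proof.* The bound on $D$ follows from (1). The potential is affine in $f$, and $a_if_\mu(i\mid S-i)=c_i$. Its expectation is therefore $B(f_\mu(S)-D/4)\ge\frac34Bf_\mu(S)$. ∎

The second lemma lets us tolerate errors that are small relative to the reward, even when the utility is much smaller than the reward.

**Lemma 3.3.** *Let $\mathrm{ALG}(f)$ be the utility of an algorithm that does at least as well as the empty team and every singleton. Let $\beta\le\frac34$ and $0<\eta\le\frac13$. Suppose that for every posterior $\mu$ with $\mathrm{OPT}(f_\mu)>0$ and optimal team $O$,*
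$$\mathbb E_{\omega\sim\mu}[\mathrm{ALG}(f_\omega)]\ge\beta\,\mathrm{OPT}(f_\mu)-\eta^2f_\mu(O).$$
*Then $\mathbb E_{\omega\sim\mathcal D}[\mathrm{ALG}(f_\omega)]\ge(\beta-\eta)\,\mathrm{OPT}(\mathcal D)$.*

*Proof.* We show that $\mathbb E_{\omega\sim\mu}[\mathrm{ALG}(f_\omega)]\ge(\beta-\eta)\mathrm{OPT}(f_\mu)$ for every $\mu$. Averaging over the posteriors of an optimal scheme then proves the lemma. We may assume $\mathrm{OPT}(f_\mu)>0$.

Let $\kappa=\kappa_{f_\mu}(O)$. If $\kappa\le1-\eta$, then $\eta^2f_\mu(O)\le\eta\,\mathrm{OPT}(f_\mu)$, as needed. Otherwise we use Lemma D.1 of DLTW: if an optimal team of a submodular instance has positive utility and total share $\kappa\ge\frac23$, then some singleton earns at least $\kappa$ times the optimum. Lemmas 3.1 and 3.2, applied to this singleton, give $\mathbb E_{\omega\sim\mu}[\mathrm{ALG}(f_\omega)]\ge\frac34(1-\eta)\mathrm{OPT}(f_\mu)$. ∎

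**Two Properties of Gross Substitutes.** Under submodularity alone, many agents of small value can together erase the marginal of a valuable agent. Under gross substitutes they cannot.

**Lemma 3.4** (Shielding Lemma). *Let $f$ be monotone and GS, let $A$ and $T$ be disjoint, and let $i\notin A\cup T$. If $\Delta\ge0$ and $f(j\mid A)\le\Delta$ for all $j\in T$, then $f(i\mid A\cup T)\ge f(i\mid A)-\Delta$.*

*Proof.* Apply (2) with $X=A+i$ and $Y=A\cup T$. By the hypothesis and monotonicity, every term on its right-hand side is at most $f(A)+\Delta+f(Y+i)$. Rearranging gives the claim. ∎

**Lemma 3.5** (Sweep Lemma). *Let $h$ be a monotone GS function on a set $U$ with weights $w_j\ge0$. Suppose $\Delta\ge0$ and $h(j\mid\emptyset)\le\Delta$ for all $j$. One can list subsets of $U$ in polynomial time so that, for every $L\subseteq U$, some listed $T$ satisfies $w(T)\le w(L)$ and $h(T)\ge h(L)-\Delta$.*

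*Proof.* Call a set $\lambda$-optimal if it maximizes $h(X)-\lambda w(X)$. The set $X_0$ of zero-weight agents is $\lambda$-optimal for all large $\lambda$.

Suppose $X_t$ is $\lambda$-optimal and $w(X_t)<w(U)$. Among the strictly heavier sets obtained by one addition or swap, let $X_{t+1}$ maximize the ratio of the gain in $h$ to the gain in $w$. Call this ratio $\lambda'$. Monotonicity gives $\lambda'\ge0$, and optimality gives $\lambda'\le\lambda$.

At price $\lambda'$, no heavier neighbor improves on $X_t$, by the choice of $\lambda'$. No other neighbor does either, since it did not at the higher price $\lambda$. By the single-improvement property $X_t$ is $\lambda'$-optimal, and so is $X_{t+1}$, which ties with it.

Rank the agents $1,\dots,|U|$ by increasing weight. Each step increases the sum of the ranks in $X_t$, so the weight reaches $w(U)$ within $|U|^2$ steps. We list $X_0$ and all sets $X_{t-1}\cap X_t$.

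If $w(L)=0$, take $T=X_0\supseteq L$. Otherwise, let $t$ be the first index with $w(X_t)\ge w(L)$. Since $X_t$ is optimal at a nonnegative price, $h(X_t)\ge h(L)$. The set $T=X_{t-1}\cap X_t$ has weight below $w(L)$. It omits just one agent of $X_t$, so $h(T)\ge h(L)-\Delta$ by submodularity. ∎

## 4 Efficient Transparency with Gross Substitutes

**Theorem 4.1.** *For every $\varepsilon>0$, there is a deterministic algorithm with $n^{\mathrm{poly}(1/\varepsilon)}$ value queries and arithmetic operations that has the following guarantee. If every $f_\omega$ is GS, then revealing $\omega$ and running the algorithm on $(f_\omega,c)$ earns at least $(\frac34-\varepsilon)\,\mathrm{OPT}(\mathcal D)$, simultaneously for all priors $\mathcal D$.*

### 4.1 Maximizing the Potential

Fix $\delta\le\frac1{10}$ with $1/\delta$ an integer, and rational weights with $\sqrt{c_i}\le w_i\le(1+\delta)\sqrt{c_i}$. For $x\in[0,1]$, let
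$$\rho(x)=(1-3\delta)\,\delta^2\lceil x/\delta^2\rceil,\qquad\text{so that}\qquad(1-3\delta)x\le\rho(x)\le x+\delta^2.$$
The range of $\rho$ has $\delta^{-2}+1$ values, which we call the *grid*.

**Algorithm 1.**

1. Record the empty team and all singletons.
2. Enumerate disjoint sets $H,K$ of at most $1/\delta$ agents each, and thresholds $x\in\{0\}\cup\{f(j\mid K):j\in[n]\}$ and $y\in\{0\}\cup\{w_j:j\in[n]\}$. For each choice, apply the Sweep Lemma to $T\mapsto f(H\cup K\cup T)$ on
$$U=\{j\notin H\cup K:\ f(j\mid K)\le x,\ w_j\le y\}.$$
3. For each listed $T$, enumerate grid values $B'$, $r$ and $(a'_i)_{i\in H\cup K}$. For $j\in T$, put $a'_j=rw_j/w(T)$, with $a_j'=0$ if $w_j=0$. Whenever $(H\cup K\cup T,a',B')$ is a benchmark, record the team given by Lemma 3.1.
4. Return the recorded team of highest utility.

**Proposition 4.2.** *If $f$ is monotone and GS, then for every benchmark $(S,a,B)$, Algorithm 1 earns at least*
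$$\Phi_f(S,a,B)-3\sqrt\delta\,\big(f(S)+D\big).$$

*Proof.* Write $F=f(S)$ and $p_i=f(i\mid S-i)$. We exhibit one good iteration.

**Step 1: The Guess.** Let $H=\{i\in S:a_i>\delta\}$. Build $K\subseteq S\setminus H$ from the empty set by adding agents $j$ with $f(j\mid K)>\delta F$ for as long as one exists. Both sets have at most $1/\delta$ agents. Put $L=S\setminus(H\cup K)$.

Let $x$ and $y$ be the maxima of $f(j\mid K)$ and $w_j$ over $L$, or zero if $L$ is empty. Then $L\subseteq U$ and $x\le\delta F$. By submodularity, the Sweep Lemma applies with $\Delta=\delta F$. It lists a set $T$ such that $S'=H\cup K\cup T$ satisfies
$$w(T)\le w(L),\qquad f(S')\ge(1-\delta)F.\tag{3}$$

Choose $B'=\rho(B)$, $r=\rho(a(L))$, and $a'_i=\rho(a_i)$ on $H\cup K$. These at most $3/\delta$ numbers sum to at most $(1-3\delta)(1+3\delta)\le1$. If $T$ contains a positive-cost agent, then so does $L$, and hence $r>0$. Thus $(S',a',B')$ is a benchmark.

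**Step 2: Comparing the Potentials.** We compare the four terms of the potential in turn.

*The reward.* By (3),
$$B'f(S')\ge(1-3\delta)(1-\delta)BF\ge BF-4\delta F.$$

*The term $D$.* Let $D_L=\sum_{j\in L}c_j/a_j$. Cauchy–Schwarz gives $w(L)^2\le(1+\delta)^2a(L)D_L$. The agents of $T$ contribute at most $w(T)^2/r$ to the new value $D'$, and nothing if $w(T)=0$. Hence
$$D'\le\frac{(1+\delta)^2}{1-3\delta}D\le(1+8\delta)D,\qquad B'D'\le(B+\delta^2)(1+8\delta)D\le BD+9\delta D.$$

*The marginals.* For $i\in H$, let $A=(H\cup K)-i$. Since $K\subseteq A$, every $j\in T$ has $f(j\mid A)\le\delta F$. Since $A\subseteq S-i$, we have $f(i\mid A)\ge p_i$. The Shielding Lemma gives $f(i\mid S'-i)\ge p_i-\delta F$. By (1), $\sum_{i\in S}a_ip_i\le F$ and $\sum_{i\in S\setminus H}a_ip_i\le\delta F$. Therefore
$$\sum_{i\in S'}a'_if(i\mid S'-i)\ge(1-3\delta)\sum_{i\in H}a_i(p_i-\delta F)\ge\sum_{i\in S}a_ip_i-5\delta F.$$

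*The costs.* Every $j\in L$ has $c_j\le a_jD\le\delta D$, so $y\le(1+\delta)\sqrt{\delta D}$. Hence
$$c(S')-c(S)\le c(T)\le y\,w(L)\le(1+\delta)^2\sqrt\delta\,D.$$

The total loss in potential is at most $9\delta F+\big(\frac94\delta+(1+\delta)^2\sqrt\delta\big)D\le3\sqrt\delta\,(F+D)$. Lemma 3.1 completes the proof. ∎

### 4.2 Proof of Theorem 4.1

Fix a posterior $\mu$ with an optimal team $O$ of positive utility. Apply Proposition 4.2 in every state to the benchmark that Lemma 3.2 associates with $O$. Taking expectations gives
$$\mathbb E_{\omega\sim\mu}[\mathrm{ALG}(f_\omega)]\ge\tfrac34\mathrm{OPT}(f_\mu)-6\sqrt\delta\,f_\mu(O).$$
This step does not require $f_\mu$ to be GS.

We may assume $\varepsilon\le\frac13$. Choose $\delta=\Theta(\varepsilon^4)$ with $6\sqrt\delta\le\varepsilon^2$, and apply Lemma 3.3 with $\eta=\varepsilon$. The algorithm has $(n/\delta)^{O(1/\delta)}$ iterations, each of polynomial length, and it does not use the prior. ∎

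## 5 Hardness with Substitution

**Theorem 5.1.** *For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}(f)$ within $\frac43-\varepsilon$ when $f$ is an explicitly given OXS function.*

**Theorem 5.2.** *For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}(\mathcal D)$ within $\frac43-\varepsilon$, even with additive rewards, equal costs and a uniform prior. Moreover, for $\varepsilon<\frac16$ it is NP-hard to distinguish*
$$\mathrm{OPT}(\mathcal D)\ge\big(\tfrac43-\varepsilon\big)U^F(\mathcal D)\qquad\text{from}\qquad\mathrm{OPT}(\mathcal D)\le(1+\varepsilon)U^F(\mathcal D).$$

In both settings the utility of a given solution can be evaluated in polynomial time, so finding a $(\frac43-\varepsilon)$-approximate solution is also NP-hard.

### 5.1 The Coloring Game

For some constant $\psi<1$, it is NP-hard to distinguish two kinds of 5-regular graphs $(V,E)$ (Feige et al., 2002). A *yes-graph* is 3-colorable. In a *no-graph*, every 3-coloring properly colors at most a $\psi$-fraction of the edges. By taking disjoint copies, we may assume that $|V|$ exceeds any given constant.

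In the *$t$-fold game*, we draw $u\in E^t$ uniformly. We then draw a *neighbor* $v\in V^t$ of $u$ by choosing a random endpoint of each edge. By regularity $v$ is uniform, and given $v$, the tuple $u$ is uniform among its neighbors.

A *label* $\sigma$ of $u$ assigns, in each coordinate, two distinct colors to the endpoints of the edge. A label of $v$ is an element of $[3]^t$. We write $\sigma|_v$ for the label that $\sigma$ induces on $v$. The parallel repetition theorem (Raz, 1998) gives an absolute constant $\theta\in(0,1)$ such that, on a no-graph, all labelings $\sigma(\cdot)$ and $\ell(\cdot)$ satisfy
$$\Pr\big[\sigma(u)|_v=\ell(v)\big]\le\theta^t.\tag{4}$$

Throughout this section, $q\ge2$ is a constant integer that controls the accuracy.

### 5.2 A Known State

**Lemma 5.3** (Dispersal Lemma). *From the graph one can construct in polynomial time finite sets $Q,\Lambda,X$ and subsets $C(y,\lambda)\subseteq X$, for $y\in Q$ and $\lambda\in\Lambda$, with the following properties.*

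1. *On a yes-graph, some $\lambda:Q\to\Lambda$ satisfies $\big|\bigcup_{y\in Q}C(y,\lambda(y))\big|\le|X|/q$.*
2. *On a no-graph, every $Q'\subseteq Q$ with $|Q'|\ge|Q|/q$ and every $\lambda:Q'\to\Lambda$ satisfy $\big|\bigcup_{y\in Q'}C(y,\lambda(y))\big|\ge(1-1/q)|X|$.*

*Proof.* Choose constants $M,t,r$ with
$$\Big(1-\frac1q\Big)^M\le\frac1{3q},\qquad2M\theta^t\le\frac1{3q},\qquad\Big(1-\frac1{6q}\Big)^r<\frac1q.$$
Let $Q=(E^t)^r$, and let $\Lambda$ consist of the $r$-tuples of labels. Let $X$ consist of all pairs $(v,z)$ with $v\in V^t$ and $z:[3]^t\to[q]$. For $y=(u_1,\dots,u_r)$ and $\lambda=(\sigma_1,\dots,\sigma_r)$, put $(v,z)$ in $C(y,\lambda)$ if, for some $i$, the tuple $v$ is a neighbor of $u_i$ and $z(\sigma_i|_v)=1$.

On a yes-graph, label everything according to one proper coloring. Each $v$ receives a single label, so the union is a $1/q$-fraction of $X$.

On a no-graph, let $U'\subseteq E^t$ consist of the entries of the members of $Q'$. Then $(|U'|/|E^t|)^r\ge1/q$, so $U'$ misses less than a $1/(6q)$-fraction of $E^t$. Give each $u\in U'$ one of the labels that it receives under $\lambda$.

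By Markov's inequality, all but a $1/(3q)$-fraction of the tuples $v$ have at least half of their neighbors in $U'$. Suppose such a $v$ receives fewer than $M$ distinct labels from these neighbors. Then its most frequent label agrees with at least a $1/(2M)$-fraction of all its neighbors. By (4), these tuples form at most a $2M\theta^t\le1/(3q)$-fraction of $V^t$.

Every remaining $v$ receives at least $M$ distinct labels, so at most a $(1-1/q)^M\le1/(3q)$-fraction of its pairs $(v,z)$ are uncovered. The three fractions sum to at most $1/q$. ∎

*Proof of Theorem 5.1.* There are $q$ layers of slots. Layer $j$ is a copy of $Q\times X\times[q^j]$, and each of its slots has *size* $\nu_j=1/(q^{j+1}|Q||X|)$. Thus every layer has total size $1/q$, and $\nu_{j+1}=\nu_j/q$.

For each slot $(y,x,d)$ in layer $j$ and each $\lambda\in\Lambda$, create an agent of size $\nu_j$ and cost $\nu_j^2/2$. Call this slot his *home*. He has an edge of weight $2\nu_j$ to his home. For every $m<j$, he also has an edge of weight $\nu_m$ to each slot $(y',x',d')$ of layer $m$ with $x'\in C(y,\lambda)$. Let $f$ be the resulting OXS function.

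**Yes-Graphs.** For each slot $(y,x,d)$, hire the agent with that home and with the label $\lambda(y)$ from Lemma 5.3. No slot can contribute more than twice its size, so matching everyone to his home is optimal, and the reward is $2$.

Call a slot *exposed* if some hired agent with a different home is adjacent to it. The exposed slots have total size at most $1/q$. An agent of size $\nu$ has marginal at least $\nu$ if his home is exposed, and at least $2\nu$ otherwise. His share is at most $\nu/2$ or $\nu/4$, respectively. The total share is at most $\frac14+\frac1{4q}$, so
$$\mathrm{OPT}(f)\ge\frac32-\frac1{2q}.$$

**No-Graphs.** Take any team $S$ of positive utility and fix a maximum-weight matching for it. Call an agent *settled* if he is matched to his home. Let $s\le1$ be the total size of the settled agents. Every slot without a settled agent contributes at most its size, so $f(S)\le1+s$.

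Let $j$ be the last layer in which at least a $1/q$-fraction of the slots hold settled agents, or $j=0$ if there is none. The settled agents in layer $j$ have total size at most $1/q$, and the same bound holds for all later layers together.

If $j\ge1$, the homes of the settled agents in layer $j$ include at least a $1/q$-fraction of the values $y\in Q$. By Lemma 5.3, these agents are adjacent to all but a $1/q$-fraction of the slots in each earlier layer.

Hence, apart from agents of total size at most $3/q$, every settled agent $i$ lies in some layer $m<j$ and has a home adjacent to a settled agent $i'$ of layer $j$. After removing $i$, we can move $i'$ into his home. Therefore
$$f(i\mid S-i)\le2\nu_m-\nu_m+2\nu_j\le\Big(1+\frac2q\Big)\nu_m,$$
and the share of $i$ is at least $(1-\frac2q)\nu_m/2$. Summing gives $\kappa_f(S)\ge(s-5/q)/2$, so
$$g_f(S)\le(1+s)\Big(1-\frac s2+\frac5{2q}\Big)\le\frac98+\frac5q.$$
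The ratio between the two cases tends to $\frac43$ as $q$ grows. ∎

### 5.3 An Uncertain State

Fix an integer $k$. The *flatness* of a distribution $P$ on a finite set of items is
$$\mathrm{flat}(P)=\max_{|S|\le k}\ \sum_{i\in S}\min\{P(i),1/k\}.$$
It equals one exactly when $P$ is uniform on $k$ items. Given distributions $(P_\omega)_{\omega\in\Omega}$, write $P_\mu=\mathbb E_{\omega\sim\mu}[P_\omega]$.

**Lemma 5.4** (Pooling Lemma). *From the graph one can construct in polynomial time a state space $\Omega$ with the uniform prior, an even integer $k$, and distributions $P_\omega$ on $n\ge k$ items, with the following properties.*

1. *Each $P_\omega$ is supported on at most $k/q$ items.*
2. *On a yes-graph, some signaling scheme makes $P_\mu$ uniform on $k$ items at every one of its posteriors.*
3. *On a no-graph, $\mathrm{flat}(P_\mu)\le3/q$ for every distribution $\mu$ on $\Omega$.*

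*Proof.* There are $q$ levels, and level $j$ uses the $t_j$-fold game. Choose constants $1=t_1<\dots<t_q$ such that
$$2q\cdot3^{t_j}\sqrt{q\,\theta^{t_m}}\le q^{-2}\qquad\text{for all }j<m.\tag{5}$$
A state is a tuple $\omega=(u_1,\sigma_1,\dots,u_q,\sigma_q)$, where $u_j\in E^{t_j}$ and $\sigma_j$ is a label of $u_j$. Write $u_{>j}=(u_{j+1},\dots,u_q)$, and define $u_{\ge j}$ similarly. Let
$$N=\prod_j(|V||E|)^{t_j},\qquad N_j=\frac{N}{|V|^{t_j}\prod_{m>j}|E|^{t_m}},\qquad k=qN.$$
The integer $k$ is even because a 5-regular graph has an even number of vertices.

The items of level $j$ are the tuples $(j,v,\ell,u_{>j},d)$ with $v\in V^{t_j}$, $\ell\in[3]^{t_j}$ and $d\in[N_j]$. There are $3^{t_j}N$ of them. Given $\omega$, independently for each $j$, draw a uniform neighbor $v$ of $u_j$ and a uniform $d\in[N_j]$, and set
$$I_j=(j,\ v,\ \sigma_j|_v,\ u_{>j},\ d).$$
Let $P_\omega$ be the distribution of $I_j$ for a uniformly random level $j$. If $|V|\ge2q$, then given $\omega$, each $I_j$ takes at most $2^{t_j}N_j\le N/q$ values. This proves property 1.

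**Yes-Graphs.** Fix a proper coloring $\chi$. In each coordinate of each $u_j$, exactly one permutation of the three colors carries the colors that $\chi$ gives the edge to those that $\sigma_j$ gives it. Let the signal be the list of these permutations.

Given the signal, $(u_1,\dots,u_q)$ is still uniform, and $\sigma_j|_v$ is determined by $v$. Thus each $I_j$ is uniform on $N$ items, and $P_\mu$ is uniform on $k$ items.

**No-Graphs.** Fix $\mu$ and a set $S$ of at most $k$ items. Draw $\omega\sim\mu$, and then draw $I_1,\dots,I_q$. Call an item $i$ of level $j$ *light* if $\Pr[I_j=i]\le q/N$. Let $\mathcal E_j$ be the event that $I_j$ is light and belongs to $S$.

At most $N/q$ items per level are not light. Hence
$$\sum_{i\in S}\min\{P_\mu(i),1/k\}\le\frac1q+\frac1q\sum_j\Pr[\mathcal E_j]\le\frac2q+\frac1q\sum_{j<m}\Pr[\mathcal E_j\cap\mathcal E_m].$$
The last step applies $Z\le1+\binom Z2$ to the number $Z$ of events that occur. It remains to show that $\Pr[\mathcal E_j\cap\mathcal E_m]\le q^{-2}$ for $j<m$.

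*Step 1: A light item spreads out the later levels.* Let $R$ be the number of possible values of $u_{\ge m}$. Each value $x$ appears in exactly $3^{t_j}N/R$ items of level $j$. Therefore
$$\Pr[\mathcal E_j\text{ and }u_{\ge m}=x]\le q\,3^{t_j}/R.$$
For $x=(u_m,u_{>m})$, define
$$\varphi(x)=\max_\sigma\ \Pr_{v,d}\big[(m,v,\sigma|_v,u_{>m},d)\in S\big],$$
where $v$ is a uniform neighbor of $u_m$ and $d$ is uniform. Given $\omega$, the event $\mathcal E_m$ is independent of $\mathcal E_j$ and has probability at most $\varphi(u_{\ge m})$. Thus
$$\Pr[\mathcal E_j\cap\mathcal E_m]\le q\,3^{t_j}\cdot\mathbb E_{x\text{ uniform}}[\varphi(x)].\tag{6}$$

*Step 2: A spread-out level rarely hits $S$.* For a value $y$ of $u_{>m}$, let $s_y(v,\ell)\in[0,1]$ be the fraction of indices $d$ with $(m,v,\ell,y,d)\in S$. Let $s_y(v)=\sum_\ell s_y(v,\ell)$. For uniform $y$ and $v$, the mean of $s_y(v)$ is at most $|S|/N\le q$. So for any $M>0$, the pairs with $s_y(v)>M$ contribute at most $q/M$ to $\mathbb E[\varphi]$.

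To bound the other pairs, fix $y$. Label each $u$ by a maximizer in $\varphi(u,y)$. Label each $v$ with $s_y(v)\le M$ at random, choosing each $\ell$ with probability at least $s_y(v,\ell)/M$. The expected agreement is at least $1/M$ times the contribution of these pairs. By (4), that contribution is at most $M\theta^{t_m}$.

Taking $M=\sqrt{q/\theta^{t_m}}$ gives $\mathbb E[\varphi]\le2\sqrt{q\theta^{t_m}}$. Together with (5) and (6), this proves property 3. ∎

We now turn items into agents.

**Lemma 5.5.** *Let $k$ be even, and let $P$ be a distribution on $n\ge k$ agents, each of cost $1/(2k^2)$. Let $f^P(S)=|S|/k+P(S)$.*

1. *If $P$ is uniform on $k$ agents, then $\mathrm{OPT}(f^P)\ge\frac32$.*
2. *If $P$ is supported on at most $k/2$ agents, then $\mathrm{OPT}(f^P)\ge\frac98$.*
3. *For every $P$, we have $\mathrm{OPT}(f^P)\le\frac98+6\,\mathrm{flat}(P)$.*

*Proof.* Agent $i$ requires the share $\frac1{2k(1+kP(i))}$. For part 1, hire the support. The reward is $2$ and the total share is $\frac14$. For part 2, hire $k/2$ agents including the support. The reward is $\frac32$ and the total share is at most $\frac14$.

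For part 3, let $S$ have positive utility and put $s=|S|/k$. Since $\frac1{1+x}\ge1-\min\{x,1\}$, its total share is at least
$$\frac12\Big(s-\sum_{i\in S}\min\{P(i),1/k\}\Big)\ge\frac{s-1}2.$$
Hence $s\le3$. Splitting $S$ into three sets of at most $k$ agents bounds the sum by $3\,\mathrm{flat}(P)$. The utility is therefore at most $(1+s)\big(1-\frac s2+\frac32\mathrm{flat}(P)\big)\le\frac98+6\,\mathrm{flat}(P)$. ∎

*Proof of Theorem 5.2.* Take the construction of Lemma 5.4 and let $f_\omega=f^{P_\omega}$, so that $f_\mu=f^{P_\mu}$. By Lemma 5.5, we have $\mathrm{OPT}(\mathcal D)\ge\frac32$ on a yes-graph and $\mathrm{OPT}(\mathcal D)\le\frac98+\frac{18}q$ on a no-graph. In both cases $\mathrm{flat}(P_\omega)\le1/q$, so $\frac98\le U^F(\mathcal D)\le\frac98+\frac6q$. Both claims follow for sufficiently large $q$. ∎

## 6 Hardness with Complementarity

One indispensable agent turns this constant gap into an unbounded one.

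**Theorem 6.1.** *The following hold for supermodular rewards.*

1. *It is NP-hard to decide whether $\mathrm{OPT}(\mathcal D)>0$. Unless P = NP, no polynomial-time algorithm outputs a signaling scheme that, with optimal contracts, has positive utility whenever $\mathrm{OPT}(\mathcal D)>0$.*
2. *For every even $k$, there is an instance with $k^2$ states in which every $C$-approximate scheme uses at least $k/(2C)$ signals that each pool more than $k/48$ states.*

*Proof.* Given additive rewards $f_\omega$, add a *manager*, agent $0$, with cost $\frac54$. Define
$$\hat f_\omega(S)=\mathbf 1\{0\in S\}\cdot f_\omega(S-0).$$
This function is monotone and supermodular. Teams without the manager produce nothing. When he is hired, his marginal is the entire reward, so his expected payment is exactly his cost. The other shares are unchanged. Hence, at every posterior,
$$\mathrm{OPT}(\hat f_\mu)=\max\big\{0,\ \mathrm{OPT}(f_\mu)-\tfrac54\big\}.\tag{7}$$

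For part 1, add the manager to the instance of Theorem 5.2 with $q=288$. On a yes-graph the optimum is at least $\frac14$. On a no-graph, every posterior has $\mathrm{OPT}(f_\mu)\le\frac{19}{16}$, so the optimum is zero.

A signaling scheme with positive utility has a posterior with $\mathrm{OPT}(f_\mu)>\frac54$. At that posterior, the additive FPTAS of Dütting et al. (2023) finds a team of utility above $\frac{19}{16}$ for $f_\mu$. Running the FPTAS at every posterior of the scheme thus distinguishes the two kinds of graphs.

For part 2, take $k$ blocks of $k$ agents, each of cost $1/(2k^2)$. The state is a uniformly random agent $\omega$. In state $\omega$, every agent in the block of $\omega$ contributes $1/k$, agent $\omega$ contributes an additional $1$, and all other agents contribute nothing. Now add the manager. Revealing only the block earns at least $\frac14$, by Lemma 5.5 and (7).

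Suppose $\mu$ is supported on at most $k/48$ states. Viewed as a distribution on agents, it has flatness at most $\frac1{48}$. Every agent contributes no more under $f_\mu$ than under $f^\mu$. Hence $\mathrm{OPT}(f_\mu)\le\frac54$ by Lemma 5.5, and this posterior earns nothing.

Next, let $p$ be the largest probability that $\mu$ gives to a block. A team $S$ of $sk$ agents has $f_\mu(S)\le1+ps$. By Cauchy–Schwarz, its expected payment is at least $(\sum_{i\in S}\sqrt{c_i})^2=s^2/2$. Thus $\mathrm{OPT}(f_\mu)\le1+p^2/2$.

By (7), every posterior earns at most $\frac14$, and it earns nothing unless $p>\frac12$. A signal with $p>\frac12$ has probability at most $2/k$. So each profitable signal contributes at most $1/(2k)$, and earning $1/(4C)$ requires at least $k/(2C)$ of them. ∎

## 7 Conclusion

For gross substitutes, the polynomial-time approximation threshold of team contracts is $4/3$, with or without an uncertain state. Full transparency attains it without knowledge of the prior. Even for additive rewards, it is NP-hard to tell whether withholding information is worth almost a third more or almost nothing.

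For submodular rewards with demand queries, our bounds place the threshold between $4/3$ and $8/5$, and we leave its value open. It would also be useful to reach $4/3+\varepsilon$ with an exponent of $n$ that is independent of $\varepsilon$, and to find tight thresholds when each agent has many actions.

## AI Methodology

This paper was produced by an AI system. Its proofs have not been checked with a proof assistant.

## Appendix A: General Submodular Rewards

Let $\varpi=0.567\ldots$ solve $\varpi e^\varpi=1$. The known-state ratio of DLTW is $1/(1-\varpi)=2.3102\ldots$

**Theorem A.1.** *Suppose every $f_\omega$ is submodular, and fix $\varepsilon>0$. Full revelation with contracts computed in polynomial time earns at least $(\beta-\varepsilon)\,\mathrm{OPT}(\mathcal D)$, where $\beta=\frac58$ with value and demand queries, and $\beta=1-\varpi$ with value queries alone.*

As in DLTW, we guess the highly paid agents, select the others, and finally prune the guessed set. The new point is that our bound for the selection step is affine in the realized rewards, so it survives averaging over states.

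Let $\delta$ and $w$ be as in Section 4.1. Fix a posterior $\mu$ with an optimal team $O$ of positive utility and cheapest shares $a$. For the analysis, normalize $f_\mu(O)=1$. Define
$$H=\{i\in O:a_i>\delta\},\qquad L=O\setminus H,\qquad h_\omega=f_\omega(H),\qquad b_\omega=f_\omega(O)-h_\omega.$$
Let $h$ and $b=1-h$ be the means of $h_\omega$ and $b_\omega$ under $\mu$. Let $\bar w$ be the largest weight in $L$, or zero if $L$ is empty. By (1) and Cauchy–Schwarz,
$$\Big(\sum_{i\in H}\sqrt{c_i}\Big)^2\le a(H)\,h,\qquad w(L)^2\le(1+\delta)^2a(L)\,b,\qquad\bar w\le(1+\delta)\sqrt{\delta b}.\tag{8}$$
Write $f^H(T)=f(H\cup T)$ for teams $T$ disjoint from $H$. All constants hidden below are absolute.

### A.1 Selecting the Small Agents

**Lemma A.2.** *Given $H$ and access to $f_\omega$, one can find in polynomial time a team $T$ such that $V_\omega=g_{f^H_\omega}(T)$ is nonnegative and*
$$\mathbb E_{\omega\sim\mu}[V_\omega]\ge(1-a(L))(h+\beta b)-O(\sqrt\delta).$$

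*Proof.* We return the best of $T=\emptyset$ and the teams found over all guesses. Guess $\bar w$, and restrict attention to $U=\{j\notin H:w_j\le\bar w\}\supseteq L$. If $\bar w=0$, then $T=U$ gives $V_\omega\ge h_\omega+b_\omega$. So assume $\bar w>0$, which implies $b>0$ and $a(L)>0$.

**Demand Queries.** Monotone submodular maximization under a knapsack constraint has a polynomial-time $(\frac98+\varepsilon')$-approximation with demand queries, for every fixed $\varepsilon'>0$ (Badanidiyuru, Dobzinski and Oren, 2012, Theorem 4.1). A demand query for $f^H_\omega$ on $U$ is answered by pricing $H$ at zero and pricing the agents outside $H\cup U$ prohibitively.

Since $\bar w\le w(L)\le n\bar w$, we can guess a budget $z\in[w(L),(1+\delta)w(L)]$. We obtain $T'\subseteq U$ with $w(T')\le z$ and $f^H_\omega(T')\ge h_\omega+\frac78b_\omega$.

Guess $r$, the value $a(L)$ rounded up to a multiple of $\delta$. Consider the benchmark on $T'$ with shares $rw_j/w(T')$ (zero when $w_j=0$) and residual share $1-r$. By (8), it has $D\le z^2/r\le(1+\delta)^4b$ and $c(T')\le\bar wz=O(\sqrt\delta)$. Lemma 3.1 gives
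$$V_\omega\ge(1-r)\Big(h_\omega+\frac78b_\omega-\frac b4\Big)-O(\sqrt\delta).$$
Taking expectations proves the claim with $\beta=\frac58$.

**Value Queries.** Add $\delta\bar w/n$ to every weight in $U$, and let $z$ be the new weight of $L$. Then $\bar w\le z\le2n\bar w$ and $z^2\le(1+\delta)^4a(L)b$. Define
$$y=\frac{\varpi(\varpi b+b_\omega)}{1+\varpi},\qquad\text{so that}\qquad\mathbb E[y]=\varpi b\quad\text{and}\quad y\ge\frac{b+b_\omega}5.$$
It suffices to find, in every state, a team with reward at least $h_\omega+b_\omega-(1+\delta)^2y$ and total share at most $a(L)+O(\sqrt\delta)$ under $f^H_\omega$. If this share bound exceeds one, the lemma is trivial. Otherwise it follows by taking expectations.

If $y\ge b_\omega$, the empty team works. Otherwise, guess a price $\lambda$ with $y\le\lambda z\le(1+\delta)y$. Polynomially many guesses suffice: the number $v=\max_{j\in L}f_\omega(j\mid H)$ is one of at most $n$ known values, and $v\le b_\omega\le nv$ gives $v/(10n\bar w)\le y/z\le nv/\bar w$.

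Start from $T=\emptyset$. In each round, add an agent of $U\setminus T$ with the largest marginal per unit weight. Then delete, one at a time, any agents $i\in T$ whose current marginal is below $\lambda w_i$, and record the team. Run $10n^2/\delta^2+1$ rounds, stopping early if $T=U$.

Let $\Delta=h_\omega+b_\omega-f^H_\omega(T)$. While $\Delta\ge(1+\delta)\lambda z$, submodularity shows that the added agent has marginal per unit weight at least $\Delta/z\ge(1+\delta)\lambda$. Each such round raises $f^H_\omega(T)-\lambda w(T)$ by at least $\delta^2\lambda\bar w/n\ge\delta^2b_\omega/(10n^2)$. So within the allotted rounds we reach a first team with $\Delta<(1+\delta)\lambda z$. This team has the required reward.

Up to that point, the procedure maintains the invariant
$$w(T)\le\int_\Delta^{b_\omega}\frac{z\,du}{\max\{u,\lambda z\}}.$$
Indeed, adding an agent $j$ lowers $\Delta$ by at least $w_j\Delta/z$, which raises the integral by at least $w_j$. Deleting an agent $i$ raises $\Delta$ by less than $\lambda w_i$, which lowers the integral by less than $w_i$.

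Applying the invariant before the last round shows that the team has weight at most $z\ln(b_\omega/y)+2\bar w$. Since $\ln(1/\varpi)=\varpi$,
$$\ln\frac{b_\omega}y\le\varpi+\frac{\varpi b_\omega}y-1=2\varpi-\frac{\varpi^2b}y\le\frac yb.$$
Every member has marginal at least $\lambda w_i$ and cost at most $w_i^2$. The total share is therefore at most
$$\frac{w(T)}\lambda\le\frac{z^2}b+\frac{2\bar wz}y\le a(L)+O(\sqrt\delta).\qquad∎$$

### A.2 Proof of Theorem A.1

The algorithm enumerates all sets $H$ of at most $1/\delta$ agents and computes $T$ by Lemma A.2. It returns the best team of the form $H'$ or $H'\cup T$ with $H'\subseteq H$. These candidates include the empty team and all singletons. We analyze the set $H$ defined above, recalling that $\mathrm{OPT}(f_\mu)=1-a(H)-a(L)$.

Suppose first that $h\ge4\beta/3$. By submodularity, $g_{f_\mu}(H)\ge(1-a(H))h\ge h\,\mathrm{OPT}(f_\mu)$. By Lemmas 3.1 and 3.2, the best subset of $H$ in each state earns at least $\frac34h\,\mathrm{OPT}(f_\mu)\ge\beta\,\mathrm{OPT}(f_\mu)$ in expectation.

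Suppose now that $h<4\beta/3$. We use Lemma D.5 of DLTW: if $f$ is monotone submodular, the agents of $H$ have positive costs, and $V=g_{f^H}(T)\ge0$, then some $H'\subseteq H$ satisfies
$$g_f(H'\cup T)\ge V-\sqrt V\sum_{i\in H}\sqrt{c_i}.$$
By (8) and the arithmetic–geometric mean inequality,
$$\mathrm{ALG}(f_\omega)\ge V_\omega-\sqrt{a(H)\,h\,V_\omega}\ge\Big(1-\frac h{4\beta}\Big)V_\omega-\beta\,a(H).$$

The function $h\mapsto(1-\frac h{4\beta})(\beta+(1-\beta)h)$ is concave. It equals $\beta$ at $h=0$, and it is at least $\beta$ at $h=4\beta/3$ because $\beta\le\frac58$. Hence it is at least $\beta$ in between. Lemma A.2 now gives
$$\mathbb E_{\omega\sim\mu}[\mathrm{ALG}(f_\omega)]\ge\beta\,(1-a(L)-a(H))-O(\sqrt\delta)=\beta\,\mathrm{OPT}(f_\mu)-O(\sqrt\delta)\,f_\mu(O).$$
Lemma 3.3 completes the proof for sufficiently small $\delta$. ∎
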